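\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\mc}{\mathcal}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}

\title[Ergodicity of frame flows from a single point]
{On the ergodicity of frame flows: criteria at a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

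\begin{document}

\begin{abstract}
Let $(M,g)$ be a closed Riemannian manifold with negative sectional curvature. Brin conjectured that its frame flow is ergodic unless the holonomy group of $g$ is reduced. We prove this conjecture, in all dimensions and with no pinching assumption, whenever $g$ is real or complex hyperbolic to infinite order at \emph{one point}. The metric is arbitrary elsewhere. Once the curvature bounds are fixed, it is enough for ergodicity that a finite jet of $g$ at one point be close to the real hyperbolic one. We also show that in every conformal class, the metrics with non-ergodic frame flow lie in a set of infinite codimension, cut out by conditions on the Taylor series at any prescribed point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ergodicity of frame flows without pinching}

Let $(M,g)$ be a smooth closed connected oriented Riemannian manifold of dimension $n\geq 3$ with \emph{negative sectional curvature}. Write $SM$ for its unit tangent bundle and $FM$ for the bundle of oriented orthonormal frames. The \emph{frame flow} moves a frame by parallel transport along the geodesic generated by its first vector. It extends the geodesic flow to the principal $\SO(n-1)$-bundle $FM\to SM$. Ergodicity always refers to the smooth invariant measure built from the Liouville and Haar measures. If $g$ is K\"ahler, the unitary frames form an invariant subbundle, so the frame flow is not ergodic. Its restriction to this subbundle is the \emph{unitary frame flow}.

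Brin \cite[Conjectures 2.6 and 2.9]{Brin-82} predicted ergodicity for strictly $1/4$-pinched metrics and, more generally, for all metrics with holonomy group $\SO(n)$. We call the second statement the \emph{holonomy conjecture}. Brin--Gromov \cite{BG80} proved it for odd $n\neq7$, and Brin showed that ergodicity holds on an open dense set of metrics \cite[Section 5]{Brin-82}. In the remaining dimensions, the known criteria require the curvature to be pinched on the whole manifold. After the work of Brin--Karcher \cite{BK84}, Burns--Pollicott \cite{BP03} and Ceki\'c--Lefeuvre--Moroianu--Semmelmann \cite{CLMS-real}, the threshold $1/4$ was reached by Zhang--Zhang \cite{ZZ26}. The unitary frame flow is ergodic in complex dimension $m$ odd or $m=2$ \cite{BG80}, and for even $m\neq4,28$ under a holomorphic pinching close to $11/12$ \cite{CLMS-unitary}.

The holonomy group has a feature which these results do not reflect: the curvature and its derivatives at a single point can force it to be $\SO(n)$. If the holonomy conjecture is true, then ergodicity must be detectable at a single point as well. This is not visible from the dynamics, since the ergodic components are described by parallel transport along infinite geodesic rays. The purpose of this article is to prove results of this kind.

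We say that $g$ \emph{osculates} a Riemannian manifold $(Y,g')$ at $x_0\in M$ if, for some $o\in Y$, there is a linear isometry $T_{x_0}M\to T_oY$ sending $\nabla^jR(x_0)$ to $\nabla^jR'(o)$ for all $j\geq0$. Here $R$ and $R'$ are the curvature tensors. Equivalently, the two metrics have the same Taylor series in normal coordinates. This holds, for instance, if some non-empty open subset of $M$ is isometric to an open subset of $Y$. Hyperbolic spaces are taken with any scaling of their metric.

\begin{theorem}
\label{theorem:main}
Let $(M,g)$ be a closed connected oriented manifold of dimension $n\geq3$ with negative sectional curvature, and let $x_0\in M$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $g$ osculates a real hyperbolic space at $x_0$, then the frame flow is ergodic.
\item If $g$ osculates a complex hyperbolic space at $x_0$, then either the frame flow is ergodic, or $g$ is K\"ahler on a cover of degree at most two and the unitary frame flow of this cover is ergodic.
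\item If $n\neq4,8$ and $g$ osculates at $x_0$ a closed oriented real-analytic negatively curved manifold with ergodic frame flow, then the frame flow of $g$ is ergodic.
\end{enumerate}
In each case, the holonomy conjecture holds for $g$.
\end{theorem}

Note that $g$ is only smooth, so its Taylor series at $x_0$ does not determine it anywhere else. As an example, for all $n\geq4$ and $\delta>0$, Gromov--Thurston \cite{GT87} constructed closed negatively curved $n$-manifolds which carry no $\delta$-pinched metric. Their metrics are hyperbolic away from the branching locus. By (i), any negatively curved metric on these manifolds which is still hyperbolic on some ball, however small, has ergodic frame flow.

Once the curvature bounds are fixed, the hypothesis in (i) can be replaced by an open condition on a finite jet. Let $R_\kappa$ be the curvature tensor of constant sectional curvature $-\kappa$.

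\begin{theorem}
\label{theorem:finite-jet}
For all $n\geq3$ and $\delta\in(0,1]$, there exist $r\in\mathbb N$ and $\eps>0$ with the following property. Let $(M,g)$ be a closed connected oriented $n$-manifold with sectional curvature in $[-1,-\delta]$. Assume that for some $x_0\in M$ and $\kappa\in[\delta,1]$,
\begin{equation}
\label{equation:close}
|R(x_0)-R_\kappa|+\sum_{j=1}^r|\nabla^jR(x_0)|<\eps .
\end{equation}
Then the frame flow is ergodic.
\end{theorem}

Almost every other Taylor series forces ergodicity too, even within a conformal class. Let $J^r$ be the vector space of $r$-jets at $x_0$ of real functions. A metric is \emph{$\delta$-pinched} if one of its constant multiples has sectional curvature in $[-1,-\delta]$.

\begin{theorem}
\label{theorem:codimension}
Let $g$ be any metric on a closed connected oriented manifold $M$ of dimension $n\geq3$, and let $x_0\in M$.
\begin{enumerate}[label=\emph{(\roman*)}]
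\item For every $\delta\in(0,1]$ there exist $C=C(n,\delta)$ and closed semialgebraic sets $\Sigma^r\subset J^r$, $r\in\mathbb N$, of codimension at least $r-C$, with the following property. If $e^{2\phi}g$ is $\delta$-pinched and, for some $r$, the $r$-jet of $\phi$ at $x_0$ is not in $\Sigma^r$, then the frame flow of $e^{2\phi}g$ is ergodic.
\item For every $d\geq0$, there is a residual set of families $(\phi_s)\in C^\infty([0,1]^d\times M)$ such that \emph{every} negatively curved metric $e^{2\phi_s}g$ in the family has ergodic frame flow.
\end{enumerate}
\end{theorem}

By Wu's theorem \cite[Corollary 1.1]{Wu26}, the frame flow on $FM$ is exponentially mixing whenever one of these statements shows that it is ergodic.

We do not prove the holonomy conjecture in general. What the three theorems show is that a counterexample would have to be exceptional at each of its points. For quaternionic and octonionic models we only obtain a lower bound on the transitivity group, see Proposition \ref{proposition:symmetric}.

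\subsection{Proof ideas}

The argument has three steps.

\begin{enumerate}[label=(\roman*),itemsep=4pt]
\item \textbf{Hyperbolic dynamics:} As in \cite{CLMS-real,CLMS-unitary}, non-ergodicity produces a flow-invariant tensor on $SM$ which is polynomial in the velocity. Those articles rule it out by integrating the twisted Pestov identity over $M$, which is why they need global pinching. We keep two other pieces of information: the tensor solves a Killing equation on $M$, and it has \emph{constant length}.

\item \textbf{Overdetermined systems:} Both properties can be read on Taylor series. The Killing equation is of finite type, so the Taylor series at $x_0$ can be summed on the whole osculating space $Y$. Constant length is preserved by analytic continuation. We thus obtain a \emph{bounded} solution on $Y$.

\item \textbf{Representation theory:} Bounded solutions form a finite-dimensional orthogonal representation of the isometry group of $Y$. For a hyperbolic space, the identity component must act trivially, so the original tensor is parallel to infinite order at $x_0$.
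\end{enumerate}

Prolongation of Killing and conformal Killing equations is classical, see \cite{BCEG06,DS10}. So is the analytic continuation of their solutions, which goes back to Nomizu \cite{Nomizu-60} for vector fields. Theorem \ref{theorem:codimension} follows by counting the conditions which the Killing equation imposes on the metric. It is close in spirit to the theorem of Kruglikov--Matveev \cite{KM16} that a generic metric has no non-trivial scalar Killing tensors. The new ingredient is the use of constant length to transfer a global property from $M$ to $Y$. It cannot be dropped, since hyperbolic spaces have many unbounded solutions.

\subsection{Structure of the article}

In \S\ref{section:preliminaries}, we collect the facts we need on flow-invariant sections. In \S\ref{section:killing}, we study twisted Killing tensors and their analytic continuation. Theorem \ref{theorem:main} is proved in \S\ref{section:osculating}, and Theorems \ref{theorem:finite-jet} and \ref{theorem:codimension} in \S\ref{section:jets}.

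\section{Preliminaries}
\label{section:preliminaries}

In this section, $(M,g)$ is closed, connected, oriented and negatively curved, of dimension $n\geq3$.

\subsection{Fourier decomposition in the fibers}

Let $\pi:SM\to M$ be the projection and let $E\to M$ be a Euclidean vector bundle with an orthogonal connection. Denote by $\X$ the covariant derivative of sections of $\pi^*E$ along the geodesic flow. A section $f$ is \emph{flow-invariant} if $\X f=0$. Its length $|f|$ is then constant, by ergodicity of the geodesic flow.

Every $f\in C^\infty(SM,\pi^*E)$ has an expansion $f=\sum_{k\geq0}f_k$ in fiberwise spherical harmonics. The term $f_k$ is identified with a section of $S^k_0T^*M\otimes E$, where $S_0^k$ denotes trace-free symmetric tensors. The \emph{degree} of $f$ is the supremum of the $k$ such that $f_k\neq0$. One has $\X=\X_-+\X_+$, where $\X_\pm$ shifts the degree of a harmonic by $\pm1$. Hence the even and odd parts of a flow-invariant section are flow-invariant. Moreover, if $f$ is flow-invariant of finite degree $k$, then $\X_+f_k=0$.

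\begin{lemma}
\label{lemma:degree}
A smooth flow-invariant section $f$ of $\pi^*E$ has finite degree. Moreover:
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $E=TM^{\otimes p}$ and $g$ is $\delta$-pinched, the degree is bounded in terms of $n,p,\delta$ only.
\item If $E$ is flat, then $f$ is the pullback of a parallel section of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Finiteness of the degree is \cite[Theorem 4.1]{GPSU16}. Assume that $f\neq0$ has degree $k\geq1$ and set $u:=f_k$. Rescale $g$ so that its curvature lies in $[-1,-\delta]$. Since $\X_+u=0$, the twisted Pestov identity \cite[Proposition 3.5]{GPSU16} gives
\[
0\leq\int_{SM}\sum_\alpha\Big(R(v,\nabla_{\V}u_\alpha,\nabla_{\V}u_\alpha,v)+\langle R_E(v,\nabla_{\V}u_\alpha)u,\mathbf e_\alpha\rangle\Big).
\]
Here $u=\sum_\alpha u_\alpha\mathbf e_\alpha$ in an orthonormal basis of $E$, $\nabla_{\V}$ is the vertical gradient and $R_E$ is the curvature of $E$. Therefore
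\[
\delta\,\|\nabla_{\V}u\|_{L^2}^2\leq \|R_E\|_{L^\infty}\|u\|_{L^2}\|\nabla_{\V}u\|_{L^2},
\]
where $R_E$ is measured in the Euclidean tensor norm. As $\|\nabla_{\V}u\|^2_{L^2}=k(n+k-2)\|u\|^2_{L^2}$, we find $k\leq\|R_E\|_{L^\infty}/\delta$. This proves (i). If $E$ is flat, it shows that $f$ has degree $0$, and then $\X f=0$ means $\nabla f=0$.
\end{proof}

\subsection{The transitivity group}

Let $\mc N\to SM$ be the normal bundle, with fiber $v^\perp$ over $v$. Brin's \emph{transitivity group} at $v\in SM$ is a closed subgroup $H_v\leqslant\SO(v^\perp)$. We only use the following properties, for which we refer to \cite{Brin-75,Lefeuvre-23}, \cite[Theorem 3.5]{CL} and the summary in \cite[\S2.3]{CLMS-unitary}.

\begin{theorem}
\label{theorem:brin}
Let $v\in SM$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The frame flow is ergodic if and only if $H_v=\SO(v^\perp)$. If $g$ is K\"ahler of complex dimension $m$, then $H_v\leqslant\UU(m-1)$, with equality if and only if the unitary frame flow is ergodic.
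\item For all $p\geq0$, evaluation at $v$ is an isomorphism from the space of smooth flow-invariant sections of $\mc N^{\otimes p}$ onto the space of $H_v$-invariant elements of $(v^\perp)^{\otimes p}$.
\end{enumerate}
\end{theorem}

A closed subgroup of an orthogonal group is the stabilizer of its invariant tensors. Thus $H_v$ is exactly the group of rotations of $v^\perp$ which fix the value at $v$ of every smooth flow-invariant tensor.

We also need to know that non-ergodicity is detected by finitely many types of tensors.

\begin{theorem}[{\cite{BG80}, \cite[Theorem 3.8]{CLMS-real}}]
\label{theorem:list}
If the frame flow is not ergodic, then $n\geq4$ and, on a finite cover of $M$, there is a non-zero smooth flow-invariant section of $\mc T(\mc N)$, where $\mc T(\mc N)$ is one of the bundles
\begin{equation}
\label{equation:list}
\mc N,\qquad S^2_0\mc N,\qquad\Lambda^2\mc N\ \ (n=7),\qquad\Lambda^3\mc N\ \ (n=8,134).
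\end{equation}
\end{theorem}

In the second case, \cite{CLMS-real} provides a non-trivial orthogonal projector, and we take its trace-free part. In all cases, $\mc T(\R^{n-1})$ is an irreducible representation of $\SO(n-1)$ on which $\so(n-1)$ acts faithfully. In particular, it has no non-zero fixed vector.

\section{Twisted Killing tensors of constant length}
\label{section:killing}

\subsection{Definition}

Let $(M,g)$ be any Riemannian manifold and let $E=TM^{\otimes p}$. We view a section $K$ of $S^kT^*M\otimes E$ as a family of homogeneous polynomial maps $T_xM\ni v\mapsto K(v)\in E_x$ of degree $k$.

\begin{definition}
The section $K$ is a \emph{twisted Killing tensor} if
\begin{equation}
\label{equation:killing}
(\nabla_vK)(v)=0,\qquad\forall v\in TM.
\end{equation}
It has \emph{constant length} if $|K(v)|^2=c|v|^{2k}$ for some constant $c\geq0$. It is \emph{of type $\mc T$}, with $\mc T$ as in \eqref{equation:list}, if $K(v)\in\mc T(v^\perp)$ for all $v\neq0$.
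\end{definition}

Being of type $\mc T$ means that $K(v)$ has the relevant symmetry, is trace-free, and has zero contraction with $v$. In coordinates, all three conditions are therefore polynomial identities in $v$, $K$, $g$, $g^{-1}$ and the first derivatives of $K$ and $g$. They make sense for formal power series at a point, in which case we speak of \emph{formal} twisted Killing tensors.

\begin{lemma}
\label{lemma:homogenize}
On a closed connected negatively curved manifold, every even or odd smooth flow-invariant section $f$ of $\pi^*E$ is the restriction to $SM$ of a twisted Killing tensor of constant length, of the same degree as $f$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:degree}, we can write $f=f_k+f_{k-2}+\dots$. Set $K(v):=f_k(v)+|v|^2f_{k-2}(v)+\dots$. Then \eqref{equation:killing} is the homogeneous extension of $\X f=0$, and $|f|$ is constant.
\end{proof}

\subsection{Prolongation}

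We treat two equations at the same time. Let $V_k$ be either $S^kT^*M$ or $S^k_0T^*M$. Let $D$ be the operator from sections of $V_k\otimes E$ to sections of $V_{k+1}\otimes E$ given by the left-hand side of \eqref{equation:killing} in the first case, and by $\X_+$ in the second. The next lemma is the standard finite type property of these operators. We include a proof, as we need it for twisted and for formal solutions.

\begin{lemma}
\label{lemma:prolongation}
Let $n\geq3$. There is an integer $N=N(n,k)\geq1$ such that:
\begin{enumerate}[label=\emph{(\roman*)}]
\item On the Euclidean space $\R^n$, the equation $DK=0$ has no non-zero solution which is a homogeneous polynomial in $x$ of degree at least $N$.
\item For any metric, every smooth or formal solution of $DK=0$ satisfies
\begin{equation}
\label{equation:prolongation}
\nabla^NK=\sum_{j<N}P_j\,\nabla^jK,
\end{equation}
where the bundle maps $P_j$ are universal polynomials in $R$ and its covariant derivatives.
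\end{enumerate}
\end{lemma}

\begin{proof}
The symbol of $D$ is $\sigma(\eta)\otimes\mathrm{id}_E$, where $\sigma(\eta):V_k\to V_{k+1}$ is multiplication by the linear form $\langle\eta,v\rangle$ in the ring $\C[v]$ or $\C[v]/(|v|^2)$. Both rings are integral domains since $n\geq3$. Hence $\sigma(\eta)$ is injective for all $\eta\in\C^n\setminus\{0\}$. The cokernel of
\[
\sigma^\top:\C[\eta]\otimes V_{k+1}^*\longrightarrow\C[\eta]\otimes V_k^*
\]
is then a finitely generated graded module supported at the origin. By the Nullstellensatz, it vanishes in all degrees $j\geq N$, for some $N\geq1$. Dually, the map
\begin{equation}
\label{equation:injective}
S^jT^*M\otimes V_k\longrightarrow S^{j-1}T^*M\otimes V_{k+1}
\end{equation}
induced by the symbol is injective for $j\geq N$. This is (i).

By the Ricci identity, $\nabla^NK$ differs from its symmetrization in the $N$ derivative indices by an expression of the form appearing on the right of \eqref{equation:prolongation}. Since $\nabla^{N-1}DK=0$, the image of this symmetrization under \eqref{equation:injective} is of the same form. Applying an $\mathrm O(n)$-equivariant left inverse of \eqref{equation:injective} gives (ii).
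\end{proof}

Equation \eqref{equation:prolongation} says that
\[
\mathbf K:=(K,\nabla K,\dots,\nabla^{N-1}K)
\]
is parallel for a linear connection $\mathbb D$ on a vector bundle of finite rank. This connection is analytic if $g$ is analytic. On a connected manifold, the solutions of $DK=0$ thus form a finite-dimensional space, and a solution vanishing to infinite order at one point is zero.

\subsection{Analytic continuation}

\begin{lemma}
\label{lemma:continuation}
Let $Y$ be a complete simply connected real-analytic manifold of negative curvature and let $o\in Y$. Every formal twisted Killing tensor at $o$ is the Taylor series of an analytic twisted Killing tensor $K'$ defined on all of $Y$. If the formal tensor has constant length, or is of type $\mc T$, then the same holds for $K'$.
\end{lemma}

\begin{proof}
Normal coordinates at $o$ identify $Y$ analytically with $\R^n$ and trivialize its tensor bundles. Write $\mathbb D=\mathrm d+A$, where $A$ is an analytic matrix-valued $1$-form on $\R^n$. Let $\mathbf K$ be the prolongation of the formal tensor. Define $S(x)$ as the $\mathbb D$-parallel transport of $\mathbf K(0)$ along the segment $[0,x]$. It is obtained by solving a linear differential equation depending analytically on $x$, so $S$ is analytic on $\R^n$. It satisfies
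\[
x\cdot\partial_xS+A_x(x)S=0.
\]
This equation determines the homogeneous parts of a formal solution recursively from its value at $0$. As $\mathbf K$ solves it too, $\mathbf K$ is the Taylor series of $S$.

Let $K'$ be the first component of $S$. Each of the identities required of $K'$ is analytic on $Y$ and holds to infinite order at $o$. It therefore holds everywhere.
\end{proof}

\begin{lemma}
\label{lemma:bounded}
Let $Y$ be a negatively curved symmetric space and let $G$ be the identity component of its isometry group. Every bounded twisted Killing tensor on $Y$ is $G$-invariant and parallel.
\end{lemma}

\begin{proof}
For fixed $k$ and $p$, the bounded twisted Killing tensors form a finite-dimensional space by Lemma \ref{lemma:prolongation}. The group $G$ acts continuously on this space and preserves the supremum norm, so it also preserves an inner product. But $G$ is a connected non-compact simple Lie group, and such a group has no non-trivial finite-dimensional orthogonal representation. Hence every bounded twisted Killing tensor is $G$-invariant. It is then parallel, because parallel transport along geodesics is realized by transvections, which belong to $G$.
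\end{proof}

\begin{remark}
This is where the sign of the curvature of the model matters. On the round sphere $S^6$, the octonionic almost complex structure gives a twisted Killing tensor $K(v)=Jv$ of constant length which is not parallel.
\end{remark}

\section{Osculating metrics}
\label{section:osculating}

In this section, $(M,g)$ is as in Theorem \ref{theorem:main}.

\subsection{Symmetric models}

\begin{proposition}
\label{proposition:symmetric}
Assume that $g$ osculates a negatively curved symmetric space $Y=G/L$ at $x_0$, and view $L$ as a subgroup of $\SO(T_{x_0}M)$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $K$ is a twisted Killing tensor of constant length on $M$, then its value at $x_0$ is $L$-invariant and $\nabla^jK(x_0)=0$ for all $j\geq1$.
\item For all $v\in S_{x_0}M$, the transitivity group $H_v$ contains the stabilizer $L_v$ of $v$ in $L$.
\end{enumerate}
\end{proposition}

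\begin{proof}
In normal coordinates, the Taylor series of $K$ at $x_0$ is a formal twisted Killing tensor of constant length on $Y$. By Lemma \ref{lemma:continuation}, it is the Taylor series of a twisted Killing tensor $K'$ of constant length on $Y$. In particular $K'$ is bounded. By Lemma \ref{lemma:bounded}, it is $G$-invariant and parallel, which proves (i).

Let $f$ be a smooth flow-invariant section of $\mc N^{\otimes p}\subset\pi^*TM^{\otimes p}$. Apply Lemma \ref{lemma:homogenize} and (i) to its even and odd parts. This gives $f(av)=a\cdot f(v)$ for all $a\in L$ and $v\in S_{x_0}M$. Thus $L_v$ fixes $f(v)$, and (ii) follows from the observation after Theorem \ref{theorem:brin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main} (i)]
Here $L=\SO(n)$, so $H_v=\SO(v^\perp)$ by Proposition \ref{proposition:symmetric}. The frame flow is ergodic by Theorem \ref{theorem:brin}.
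\end{proof}

\subsection{The complex hyperbolic case}

\begin{proof}[Proof of Theorem \ref{theorem:main} (ii)]
Write $n=2m$ with $m\geq2$. The model gives a complex structure $J_0$ on $T_{x_0}M$, and $L=\UU(m)$. Assume that the frame flow is not ergodic.

\emph{Step 1: an invariant vector field.} Fix $v\in S_{x_0}M$ and let $\mathfrak h$ be the Lie algebra of $H_v$. By Proposition \ref{proposition:symmetric}, $H_v$ contains $\UU(m-1)$. Decompose
\[
\so(v^\perp)=\so(2m-2)\oplus\mathfrak p,
\]
where $\so(2m-2)$ is the stabilizer of $J_0v$ and $\mathfrak p\simeq\C^{m-1}$. The element $-\mathbf 1\in\UU(m-1)$ acts by $+1$ on the first summand and by $-1$ on the second, so $\mathfrak h$ splits accordingly. The $\UU(m-1)$-module $\mathfrak p$ is irreducible over $\R$ and generates the Lie algebra $\so(v^\perp)$. Since $\mathfrak h\neq\so(v^\perp)$, we get
\[
\mathfrak u(m-1)\subset\mathfrak h\subset\so(2m-2).
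\]
The vectors of $v^\perp$ annihilated by $\mathfrak h$ thus form the line $\R J_0v$, which is therefore preserved by $H_v$.

By Theorem \ref{theorem:brin}, the orthogonal projector onto this line extends to a smooth flow-invariant section $\Pi$ of $\mc N\otimes\mc N$. The flow-invariant sections $\Pi^2-\Pi$, $\Pi-\Pi^\top$ and $\operatorname{Tr}\Pi-1$ vanish at $v$, hence everywhere. So $\Pi$ is the projector onto a flow-invariant line subbundle of $\mc N$. The fibers of $SM\to M$ are simply connected, so this line bundle becomes trivial over a connected cover $\widehat M\to M$ of degree at most two. We obtain a smooth flow-invariant unit section $f$ of $\mc N$ over $S\widehat M$. We still write $x_0$ for a lift of $x_0$.

\emph{Step 2: $f$ has degree one.} By Proposition \ref{proposition:symmetric} applied to $\widehat M$, the even and odd parts of $f$ are $\UU(m)$-equivariant over $x_0$. As $-\mathbf 1\in\UU(m)$, the even part vanishes over $x_0$. It has constant length, so it vanishes everywhere. Thus $f$ is odd. For $v\in S_{x_0}\widehat M$, the unit vector $f(v)\in v^\perp$ is fixed by $\UU(m-1)$. Hence $f(v)=\pm J_0v$ on this fiber, with a constant sign.

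Let $k$ be the degree of $f$ and let $K$ be the tensor given by Lemma \ref{lemma:homogenize}. The top harmonic $f_k$ is the image of $K$ under a parallel projection, so $\nabla^jf_k(x_0)=0$ for all $j\geq1$ by Proposition \ref{proposition:symmetric}. If $k>1$, then $f_k(x_0)=0$ as well, since $f$ is linear on $S_{x_0}\widehat M$. But $\X_+f_k=0$, so Lemma \ref{lemma:prolongation} forces $f_k\equiv0$, a contradiction. Therefore $k=1$.

\emph{Step 3: the K\"ahler structure.} We now have $f(v)=Jv$ for a smooth endomorphism $J$ of $T\widehat M$. It is orthogonal because $|f|=1$, and skew-symmetric because $f(v)\perp v$. Hence $J^2=-\mathbf 1$. Flow-invariance reads $(\nabla_vJ)v=0$, that is, $(\widehat M,g,J)$ is nearly K\"ahler. (This interpretation of degree one fields is the one used in \cite{CLMS-real}.)

On a nearly K\"ahler manifold, $\nabla J$ is parallel for the canonical Hermitian connection. This is a theorem of Kirichenko, see \cite{BM01} for a proof. In particular $|\nabla J|$ is constant. It vanishes at $x_0$ by Proposition \ref{proposition:symmetric}, so $(\widehat M,g,J)$ is K\"ahler. The transitivity group of $\widehat M$ contains $\UU(m-1)$ by the same proposition, and its unitary frame flow is ergodic by Theorem \ref{theorem:brin}.
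\end{proof}

\subsection{Analytic models}

When the model is not symmetric, its fundamental group takes the place of $G$.

\begin{proof}[Proof of Theorem \ref{theorem:main} (iii)]
Let $M'=\Gamma\backslash Y$ be the analytic model, where $Y$ is its universal cover. Assume that the frame flow of $M$ is not ergodic. Take a non-zero even or odd part of the section provided by Theorem \ref{theorem:list}. By Lemma \ref{lemma:homogenize}, it gives a twisted Killing tensor of some degree $k$ and type $\mc T$ on a finite cover of $M$, with non-zero constant length. Apply Lemma \ref{lemma:continuation} to its Taylor series at a lift of $x_0$. We find that the space $\mc B$ of bounded twisted Killing tensors of degree $k$ and type $\mc T$ on $Y$ is non-zero.

The space $\mc B$ is finite-dimensional and $\Gamma$ preserves its supremum norm, hence an inner product. Let $B\to M'$ be the associated flat Euclidean bundle. The evaluation maps
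\[
e_v:\mc B\longrightarrow\mc T(v^\perp),\qquad K\longmapsto K(v),\qquad v\in SY,
\]
descend to a smooth flow-invariant bundle map $e:\pi^*B\to\mc T(\mc N)$ over $SM'$.

The section $e^*e$ of $\pi^*\mathrm{End}(B)$ is flow-invariant. By Lemma \ref{lemma:degree} (ii), the endomorphism $e_v^*e_v$ of $\mc B$ does not depend on $v\in SY$. An element of its kernel thus vanishes on all of $SY$, so $e_v$ is injective. On the other hand, $ee^*$ is a non-zero symmetric flow-invariant endomorphism of $\mc T(\mc N)$. Since the frame flow of $M'$ is ergodic, $e_ve_v^*$ commutes with $\SO(v^\perp)$. By irreducibility, $ee^*$ is a positive constant. After rescaling the inner product, $e$ is therefore an isometry.

The Lie algebras
\[
e_v^{-1}\,\so(v^\perp)\,e_v\subset\mathrm{End}(\mc B)
\]
form a smooth flow-invariant subbundle of $\pi^*\mathrm{End}(B)$. Lemma \ref{lemma:degree} (ii), applied to the orthogonal projector onto this subbundle, shows that they do not depend on $v$. Restrict now to a fiber $S^{n-1}$ of $SY$. We see that $\so(TS^{n-1})$ is trivial as a bundle of Lie algebras. As $\so(n-1)$ is semisimple for $n\geq4$, the identity component of its automorphism group is $\SO(n-1)/Z$, where $Z$ is the finite center. Hence the quotient by $Z$ of the frame bundle of $S^{n-1}$ has a section. This section lifts to the frame bundle, because $S^{n-1}$ is simply connected. So $S^{n-1}$ is parallelizable, which forces $n\in\{4,8\}$ by \cite{BM58}. This contradicts the hypothesis.
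\end{proof}

\section{Finite jets}
\label{section:jets}

By Theorem \ref{theorem:list} and Lemmas \ref{lemma:degree} and \ref{lemma:homogenize}, there is an integer $k_0=k_0(n,\delta)$ such that the following holds:

\medskip
\noindent$(\ast)$ \emph{A closed $\delta$-pinched manifold with non-ergodic frame flow has a finite cover carrying a twisted Killing tensor of degree $k\leq k_0$, of non-zero constant length, and of one of the types $\mc T$ in \eqref{equation:list}.}
\medskip

Only finitely many pairs $(k,\mc T)$ occur in $(\ast)$.

\subsection{Almost hyperbolic points}

\begin{proof}[Proof of Theorem \ref{theorem:finite-jet}]
Assume that the statement fails for some $n$ and $\delta$. Then there is a sequence $(M_i,g_i,x_i,\kappa_i)$ with non-ergodic frame flows, satisfying \eqref{equation:close} with $r=i$ and $\eps=1/i$. Pass to finite covers and to a subsequence. We may then assume that $\kappa_i\to\kappa\in[\delta,1]$ and that each $M_i$ carries a tensor $K_i$ as in $(\ast)$, with $(k,\mc T)$ independent of $i$.

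Identify $T_{x_i}M_i$ isometrically with $\R^n$. Rescale $K_i$ so that its prolongation satisfies $|\mathbf K_i(x_i)|=1$, and extract a subsequence along which $\mathbf K_i(x_i)$ converges. For each $j$, the tensors $\nabla^jR(x_i)$ converge to those of the hyperbolic space $Y$ of curvature $-\kappa$. Differentiating \eqref{equation:prolongation}, we see that $\nabla^jK_i(x_i)$ converges for each $j$ as well.

The Taylor coefficients of $g_i$ and $K_i$ in normal coordinates are universal polynomials in these tensors, so they converge too. The limit is a formal twisted Killing tensor $K$ at a point $o\in Y$, with $|\mathbf K(o)|=1$. It is of type $\mc T$ and has constant length, possibly zero.

By Lemmas \ref{lemma:continuation} and \ref{lemma:bounded}, $K$ is the Taylor series of a parallel tensor whose value at $o$ is $\SO(n)$-invariant. For $v\in T_oY\setminus\{0\}$, the vector $K(v)\in\mc T(v^\perp)$ is then fixed by $\SO(v^\perp)$, so it is zero. Hence this parallel tensor vanishes, which contradicts $|\mathbf K(o)|=1$.
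\end{proof}

\subsection{Infinite codimension in a conformal class}

Choose coordinates centered at $x_0$ in which $g(0)$ is the Euclidean inner product. The Levi-Civita connection of $e^{2\phi}g$ is $\mathrm d+\Gamma^\phi$, where
\[
\Gamma^\phi(v)w=\Gamma^0(v)w+\mathrm d\phi(v)w+\mathrm d\phi(w)v-g(v,w)\nabla^g\phi .
\]
The Killing equation for this metric reads
\begin{equation}
\label{equation:coordinates}
v\cdot\partial_xK(x,v)+\big(\Gamma_x^\phi(v)\cdot K_x\big)(v)=0,
\end{equation}
where endomorphisms of $\R^n$ act on tensors as derivations. Let $\phi^{(j)}$ and $K^{(j)}$ be the parts of degree $j$ in $x$ of the Taylor series of $\phi$ and $K$. Set
\[
\gamma(\eta,v)w:=\langle\eta,v\rangle w+\langle\eta,w\rangle v-\langle v,w\rangle\eta .
\]
For $j\geq1$, the part of degree $j-1$ of \eqref{equation:coordinates} is
\begin{equation}
\label{equation:order-j}
v\cdot\partial_xK^{(j)}(x,v)+\big(\gamma(\partial_x\phi^{(j)},v)\cdot K^{(0)}\big)(v)=Q_j,
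\end{equation}
where $Q_j$ depends polynomially on the $\phi^{(i)}$ and $K^{(i)}$ with $i<j$.

\begin{lemma}
\label{lemma:symbol}
Let $K^{(0)}$ be non-zero and of type $\mc T$, and let $j>N$, with $N$ as in Lemma \ref{lemma:prolongation}. Consider the space of pairs $(\phi^{(j)},K^{(j)})$ for which the left-hand side of \eqref{equation:order-j} vanishes. Its projection to the space of homogeneous polynomials $\phi^{(j)}$ of degree $j$ is injective and not surjective.
\end{lemma}

\begin{proof}
Injectivity is Lemma \ref{lemma:prolongation} (i).

Let $v,\eta$ be orthonormal. The rotations $\exp(-t\gamma(\eta,v))$ move $v$ along the great circle with initial velocity $\eta$, and they realize parallel transport in $TS^{n-1}$ along this circle. Hence $(\gamma(\eta,v)\cdot K^{(0)})(v)$ is the covariant derivative of $K^{(0)}$ at $v$ in the direction $\eta$, where $K^{(0)}$ is seen as a section of $\mc T(TS^{n-1})$. The round sphere has holonomy $\SO(n-1)$, so this bundle has no non-zero parallel section. We can thus fix orthonormal vectors $v_0,\eta$ such that
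\[
\big(\gamma(\eta,v_0)\cdot K^{(0)}\big)(v_0)\neq0.
\]

Suppose that $\phi^{(j)}=\langle\eta,x\rangle^j$ belongs to the image of the projection, that is,
\begin{equation}
\label{equation:plane-wave}
v\cdot\partial_xK^{(j)}(x,v)+j\langle\eta,x\rangle^{j-1}\big(\gamma(\eta,v)\cdot K^{(0)}\big)(v)=0
\end{equation}
for some $K^{(j)}$. Differentiate this equation in $x$ in the direction $v_0\perp\eta$. We find that $v_0\cdot\partial_xK^{(j)}$ solves the Euclidean Killing equation. It is homogeneous of degree $j-1\geq N$ in $x$, so it vanishes by Lemma \ref{lemma:prolongation} (i). At $v=v_0$, the first term of \eqref{equation:plane-wave} is then zero while the second is not, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:codimension}]
(i) Fix one of the pairs $(k,\mc T)$ occurring in $(\ast)$. Let $\mc S^r$ be the set of sequences $(\phi^{(j)},K^{(j)})_{j\leq r}$ which satisfy \eqref{equation:order-j} for $1\leq j\leq r$, with $K^{(0)}$ non-zero and of type $\mc T$. Note that being of type $\mc T$ does not depend on the conformal factor. The set $\mc S^r$ is semialgebraic.

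The non-empty fibers of the truncation map $\mc S^j\to\mc S^{j-1}$ are affine spaces. For $j>N$, their dimension is at most $\dim J^j-\dim J^{j-1}-1$ by Lemma \ref{lemma:symbol}. Summing over $j$, we get
\[
\dim\mc S^r\leq\dim J^r-r+C,
\]
where $C$ can be chosen to depend only on $n$ and $k_0$. By the Tarski--Seidenberg theorem, the closure of the projection of $\mc S^r$ to $J^r$ is semialgebraic, and its dimension is at most $\dim\mc S^r$. Define $\Sigma^r$ as the union of these closures over the finitely many pairs $(k,\mc T)$.

Assume that $e^{2\phi}g$ is $\delta$-pinched with non-ergodic frame flow. The tensor given by $(\ast)$ has non-zero constant length, so it does not vanish at a lift of $x_0$. Its Taylor series there shows that the $r$-jet of $\phi$ lies in $\Sigma^r$ for every $r$.

(ii) Fix $\delta$ and choose $r>C+d$. Let $\mc U_\delta$ be the set of families $(\phi_s)$ whose $r$-jets at $x_0$ avoid $\Sigma^r$ for all $s\in[0,1]^d$. It is open, since $\Sigma^r$ is closed and $[0,1]^d$ is compact.

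Given any family, consider the set
\[
\{z-j^r_{x_0}\phi_s\ :\ z\in\Sigma^r,\ s\in[0,1]^d\}\subset J^r .
\]
It is a finite union of smooth images of manifolds of dimension less than $\dim J^r$, so it has measure zero. Choose an arbitrarily small function whose $r$-jet at $x_0$ lies outside this set, and add it to every $\phi_s$. The resulting family belongs to $\mc U_\delta$, so $\mc U_\delta$ is dense. By (i), the residual set $\bigcap_{\ell\geq1}\mc U_{1/\ell}$ has the required property.
\end{proof}

\end{document}
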